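\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}[1]{\mathrm{e}^{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\Large\bf A short proof of the source identities\\ for deformed Ruijsenaars models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Atai, Halln\"as and Langmann found a common eigenfunction for a pair of
Ruijsenaars-type difference operators with four kinds of particles. We give a
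short, self-contained proof of their theorem in the rational, trigonometric,
hyperbolic and elliptic cases. For every pair of particles, the logarithms of the
factors contributed by the operator and by the eigenfunction are the half-difference
and the half-sum of the same two numbers. Adding or subtracting these turns the eigenvalue
equation into the residue theorem for one function of one variable. We also show
that the elliptic balancing condition is necessary except in two trivial situations,
which the original statement omits.

\medskip\noindent
{\bf Keywords:} {\small Ruijsenaars models; source identities; kernel functions;
balancing condition}
\end{abstract}

\section{Motivation and results}\label{sec1}

A kernel function intertwines two operators acting on different sets of variables,
and so carries eigenfunctions of one to eigenfunctions of the other. For
Calogero-Sutherland systems, many kernel functions come from a single eigenvalue
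equation for particles of different masses, called a \emph{source identity}
\cite{Sen,L}. Atai, Halln\"as and Langmann \cite{AHL} found the corresponding
identities for the relativistic systems of Ruijsenaars \cite{R}. They contain the
first-order kernel function identities of type $A$ in \cite{RK,KNS,SV} and extend
them to pairs of deformed operators.

The proof in \cite{AHL} solves four difference equations for each of four types of
particle pairs, and then checks that the solutions fit together. In this paper we
replace that analysis by one two-body computation, which covers all types of pairs,
both orderings of a pair and both operators. The rest is the residue theorem.

We first recall the setting. For parameters $r,a>0$, let
\begin{equation}\label{s}
s(x)=\begin{cases}
x & \text{(I, rational)}\\
\sin(rx)/r & \text{(II, trigonometric)}\\
(a/\pi)\sinh(\pi x/a) & \text{(III, hyperbolic)}\\
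\vartheta_1(rx)/(r\vartheta_1'(0)) & \text{(IV, elliptic),}
\end{cases}
\end{equation}
where the Jacobi theta function has nome $\ee{-ra}$. The function $s$ is odd and
entire, its zeros are simple, and $s'(0)=1$. In case IV the zeros form the lattice
$(\pi/r)\Z+\ii a\Z$, and \cite[Chapter XXI]{WW}
\begin{equation}\label{quasi}
s(x+\pi/r)=-s(x),\qquad s(x+\ii a)=-\ee{ra-2\ii rx}s(x).
\end{equation}

Fix $\beta>0$ and non-zero real numbers $g$ and $m_0$. The masses $m$ belong to
\[
\Lambda=\{\pm m_0,\ \pm1/(gm_0)\}.
\]
To a mass $m$ we attach a \emph{step} and a \emph{weight},
\begin{equation}\label{hw}
h=\ii\beta/m,\qquad w=\ii g\beta m,
\end{equation}
and we write $h',w'$ and $h_J,w_J$ for those of $m'$ and $m_J$. For
$\vm\in\Lambda^N$ and $\vX=(X_1,\dots,X_N)$, the operators of \cite{AHL} are
\begin{multline}\label{S}
\cS^\pm_N(\vX;\vm)=\sum_{J=1}^N\frac{s(w_J)}{\ii g\beta}
\Bigl(\prod_{K\neq J}f_\mp(X_J-X_K;m_J,m_K)\Bigr)\\
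\times\exp\Bigl(\mp h_J\frac{\partial}{\partial X_J}\Bigr)
\Bigl(\prod_{K\neq J}f_\pm(X_J-X_K;m_J,m_K)\Bigr),
\end{multline}
where
\begin{equation}\label{f}
f_\pm(x;m,m')=\begin{dcases}
\left(\frac{s(x\pm(w+w')/2)}{s(x\pm(w-w')/2)}\right)^{1/2}
 & \text{if $m'=m$ or $m'=-1/(gm)$}\\
1 & \text{if $m'=-m$ or $m'=1/(gm)$.}
\end{dcases}
\end{equation}
Taking all $m_J=1$ gives the Ruijsenaars model, and taking $m_J\in\{1,-1/g\}$ gives
its deformation.

For each $m\in\Lambda$, let $G_m$ be any non-zero meromorphic function with
\begin{equation}\label{G}
G_m(x+h/2)=c_m\,s(x)\,G_m(x-h/2)
\end{equation}
for a constant $c_m\neq0$. Such Gamma functions are constructed in \cite{RGamma}. In
\cite{AHL}, $G_m(x)$ is written $G(x;\beta/m)$. The eigenfunction is
\begin{equation}\label{Phi}
\Phi(\vX;\vm)=\prod_{1\leq J<K\leq N}\phi(X_J-X_K;m_J,m_K),
\end{equation}
where
\begin{equation}\label{phi}
\phi(x;m,m')=\begin{dcases}
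\left(\frac{G_m(x+w-h/2)\,G_m(x+h/2)}{G_m(x-w+h/2)\,G_m(x-h/2)}\right)^{1/2}
 & \text{if $m'=m$}\\
G_m(x-w/2)/G_m(x+w/2) & \text{if $m'=-m$}\\
s(x) & \text{if $m'=1/(gm)$}\\
\bigl(s(x+(w-h)/2)\,s(x-(w-h)/2)\bigr)^{-1/2} & \text{if $m'=-1/(gm)$.}
\end{dcases}
\end{equation}
(The last line is written with $m_0$ in place of $m$ in \cite{AHL}. This gives the same
function, since $w-h$ is constant on $\Lambda$ up to sign. If $gm_0^2=\pm1$, some of
the cases in \eqref{f} and \eqref{phi} overlap, and either formula may be adopted.)

The square roots need a convention. All shifts above are imaginary, so we can work
on vertical lines. Call a vertical line \emph{regular} if neither it nor its image
under $x\mapsto-x$ meets a zero of $s$, or a zero or pole of some $G_m$. Only
countably many lines are excluded. On a regular line we take continuous logarithms
of $s$ and $G_m$, and we read each square root as the exponential of half the
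corresponding signed sum of logarithms. The resulting values of $f_\pm$ and $\phi$
do not depend on the logarithms chosen. We work at points $\vX$ for which all
$X_J-X_K$, $J\neq K$, lie on regular lines. Such points are dense and the branches
are holomorphic near them, so identities proved there extend to other $\vX$ by
analytic continuation.

\begin{theorem}[Source identities; cf.\ {\cite[Theorem 1.1]{AHL}}]\label{thm}
Let $N\geq1$ and $\vm\in\Lambda^N$, and fix either sign. The identity
\begin{equation}\label{SI}
\cS^\pm_N(\vX;\vm)\,\Phi(\vX;\vm)
=\frac{s\bigl(\ii g\beta\sum_{J}m_J\bigr)}{\ii g\beta}\,\Phi(\vX;\vm)
\end{equation}
holds in cases {\rm I--III}. In case {\rm IV} it holds under the balancing condition
\begin{equation}\label{BC}
\sum_{J=1}^N m_J=0.
\end{equation}
If \eqref{BC} fails in case {\rm IV}, then \eqref{SI} fails, except in two trivial
situations where it holds: $N=1$, or $g\beta m_J\in a\Z$ for all $J$.
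\end{theorem}

In \cite{AHL} the condition \eqref{BC} is said to be necessary without exception.
The correction cannot be avoided: for $N=1$ both sides of \eqref{SI} equal
$s(w_1)/(\ii g\beta)$, and in the second situation both sides vanish. Apart from
this, Theorem~\ref{thm} is the full statement of \cite{AHL}.

Section~\ref{sec2} gives the complete proof. Section~\ref{sec3} recalls how kernel
functions follow, Section~\ref{sec4} compares the proof with earlier ones, and
Section~\ref{sec5} has some closing remarks.

\section{Proof of main result}\label{sec2}

We use two lemmas. The first is a classical sum of residues.

\begin{lemma}\label{lem1}
Let $Z_1,\dots,Z_N,w_1,\dots,w_N\in\C$ with $s(Z_J-Z_K)\neq0$ for $J\neq K$. Put
$W=\sum_Jw_J$ and
\begin{equation}\label{t}
t_J=s(w_J)\prod_{K\neq J}\frac{s(Z_J-Z_K+w_K)}{s(Z_J-Z_K)}.
\end{equation}
Then $\sum_Jt_J=s(W)$ in cases {\rm I--III}, and also in case {\rm IV} if $W=0$.
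\end{lemma}

\begin{proof}
The function
\[
F(z)=\prod_{K=1}^N\frac{s(z-Z_K+w_K)}{s(z-Z_K)}
\]
has residue $t_J$ at $Z_J$. Modulo the zeros of $s$, it has no other poles. In case
IV with $W=0$ it is elliptic by \eqref{quasi}, so $\sum_Jt_J=0$. In case II it has
period $\pi/r$ and tends uniformly to $\ee{\mp\ii rW}$ as $\Im z\to\pm\infty$.
Integration around a tall rectangle of width $\pi/r$ gives
\[
2\pi\ii\sum_Jt_J=\frac{\pi}{r}\bigl(\ee{\ii rW}-\ee{-\ii rW}\bigr)=2\pi\ii\,s(W).
\]
Both sides are meromorphic in $r$. Setting $r=\ii\pi/a$ gives case III, and letting
$r\to0$ gives case I.
\end{proof}

For the second lemma we work on regular lines. For imaginary $u$, put
\[
(D_uP)(x)=P(x+u/2)-P(x-u/2),\qquad \ell_u=D_u\log s.
\]
The operators $D_u$ commute and annihilate constants, and $D_{-u}=-D_u$. Along a
regular line, $\log s(-x)-\log s(x)$ is constant, and by \eqref{G} so is
$D_h\log G_m-\log s$. Hence
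\begin{equation}\label{facts}
\ell_u(-x)=-\ell_u(x),\qquad D_hD_u\log G_m=\ell_u.
\end{equation}

\begin{lemma}\label{lem2}
Let $m,m'\in\Lambda$ and $\eps=(w-h+w'-h')/4$. Let $\chi(x)$ be either
$\phi(x;m,m')$ or $\phi(-x;m',m)$. Then
\begin{align}
\log f_+(y-h/2;m,m')+\log f_-(y+h/2;m,m')
 &=\tfrac12\bigl[\ell_{w'}(y+\eps)-\ell_{w'}(y-\eps)\bigr],\label{diff}\\
\log\chi(y+h/2)-\log\chi(y-h/2)
 &=\tfrac12\bigl[\ell_{w'}(y+\eps)+\ell_{w'}(y-\eps)\bigr].\label{sum}
\end{align}
\end{lemma}

\begin{proof}
The definitions \eqref{hw}, \eqref{f} and \eqref{phi} say that
\begin{equation}\label{mean}
\log\phi(x;m,m')=\tfrac12\bigl[\psi(x+\eps)+\psi(x-\eps)\bigr],
\end{equation}
with $\psi$ and the other data as follows:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
m' & (h',w') & \eps & \log f_\pm(x;m,m') & \psi\\ \hline
m       & (h,w)   & (w-h)/2 & \pm\frac12\ell_{w'}(x\pm w/2) & D_w\log G_m\\
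-m      & (-h,-w) & 0       & 0                             & -D_w\log G_m\\
1/(gm)  & (w,h)   & 0       & 0                             & \log s\\
-1/(gm) & (-w,-h) & (w-h)/2 & \pm\frac12\ell_{w'}(x\pm w/2) & -\log s
\end{array}
\]
The third and fourth columns give \eqref{diff}. For \eqref{sum}, observe that
\begin{equation}\label{pair}
D_h\psi=\ell_{w'},\qquad D_{h'}\psi=\ell_w.
\end{equation}
Indeed, let $\sigma=\pm1$. If $m'=\sigma m$, then $D_h\psi=\sigma\ell_w$ by
\eqref{facts}, and $(h',w')=\sigma(h,w)$. If $m'=\sigma/(gm)$, then
$D_u\psi=\sigma\ell_u$ for all $u$, and $(w',w)=\sigma(h,h')$.

By \eqref{mean}, the first equation in \eqref{pair} gives \eqref{sum} for
$\phi(x;m,m')$. Since $\eps$ is symmetric in $m$ and $m'$, the second equation, with
$m$ and $m'$ interchanged, gives \eqref{sum} for $\phi(x;m',m)$. Finally, the right-hand
side of \eqref{sum} is odd in $y$ by \eqref{facts}, so \eqref{sum} is preserved when
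$\chi(x)$ is replaced by $\chi(-x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Apply the $J$-th term of \eqref{S} to $\Phi$ and divide by $\Phi$. The result is
$s(w_J)/(\ii g\beta)$ times one factor for each $K\neq J$. With $x=X_J-X_K$ and
$(m,m')=(m_J,m_K)$, this factor is
\[
f_\mp(x;m,m')\,f_\pm(x\mp h;m,m')\,\frac{\chi(x\mp h)}{\chi(x)},
\]
where $\chi(x)=\phi(x;m,m')$ if $J<K$ and $\chi(x)=\phi(-x;m',m)$ if $K<J$. Put
$y=x\mp h/2$. The logarithm of the factor is then \eqref{diff}\,$\mp$\,\eqref{sum},
which equals $\mp\ell_{w'}(y\mp\eps)$. Since $s$ is odd and
$h/2+\eps-w'/2=(h+w)/4-(h'+w')/4$, the factor is
\[
\frac{s(y\mp\eps\mp w'/2)}{s(y\mp\eps\pm w'/2)}
=\frac{s(Z_J-Z_K+w_K)}{s(Z_J-Z_K)},
\qquad\text{where } Z_J=\mp X_J+\frac{h_J+w_J}{4}.
\]
Thus
\begin{equation}\label{red}
\frac{\cS^\pm_N\Phi}{\Phi}=\frac1{\ii g\beta}\sum_{J=1}^Nt_J
\end{equation}
with $t_J$ as in \eqref{t}. Lemma~\ref{lem1} now gives \eqref{SI} in cases I--III,
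and in case IV under \eqref{BC}.

For the converse, suppose that we are in case IV, that $N\geq2$, and that \eqref{BC}
fails. Then none of the numbers $\lambda_K=\ee{2\ii rw_K}=\ee{-2rg\beta m_K}$ and
$\lambda=\prod_K\lambda_K$ equals $1$. By \eqref{quasi}, the shift
$Z_K\mapsto Z_K+\ii a$ multiplies $t_J$ by $\lambda_K$ for $J\neq K$, and it
multiplies $t_K$ by $\lambda_K/\lambda$. So the functions $1,t_1,\dots,t_N$ have
pairwise different systems of multipliers under these $N$ shifts, and the non-zero
ones among them are linearly independent. Therefore \eqref{red} is constant only if
every $t_J$ vanishes identically. This means that $s(w_J)=0$, that is,
$g\beta m_J\in a\Z$, for all $J$. The two exceptional situations were checked after
the statement of the theorem.
\end{proof}

The computation leading to \eqref{red} treats each term of \eqref{S} separately and
does not use \eqref{BC}. It therefore also proves the operator identity of
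\cite[Lemma 2.3]{AHL}.

\begin{lemma}\label{lem3}
In all four cases and for all $\vm\in\Lambda^N$, with $t_J$ and $Z_J$ as above,
\[
\Phi^{-1}\circ\cS^\pm_N\circ\Phi
=\frac1{\ii g\beta}\sum_{J=1}^Nt_J\exp\Bigl(\mp h_J\frac{\partial}{\partial X_J}\Bigr).
\]
\end{lemma}

\section{Special cases}\label{sec3}

Kernel functions arise as in \cite[Section 3]{AHL}. Take $m_0=1$, let
$\vm\in\{1,-1/g\}^N$ and $\vn\in\{1,-1/g\}^M$, and consider $N+M$ particles with
coordinates $(\vx,\vy)$ and masses $(\vm,-\vn)$. Between the two groups we have
$f_\pm=1$, and within the second group we can use
$f_\pm(x;-m,-m')=f_\pm(-x;m,m')$. Hence the operator \eqref{S} splits as
$\cS^\pm_N(\vx;\vm)-\cS^\pm_M(-\vy;\vn)$, and Theorem~\ref{thm} gives the following.

\begin{corollary}[\cite{AHL}]
Put $d=\sum_jm_j-\sum_kn_k$. Then
\[
\Bigl(\cS^\pm_N(\vx;\vm)-\cS^\pm_M(-\vy;\vn)-\frac{s(\ii g\beta d)}{\ii g\beta}\Bigr)
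\Phi\bigl((\vx,\vy);(\vm,-\vn)\bigr)=0
\]
in cases {\rm I--III}, and in case {\rm IV} if $d=0$.
\end{corollary}

When all $m_j=1$, the choice $n_k=1$ for all $k$ gives the kernel function of Cauchy
type, and $n_k=-1/g$ for all $k$ gives that of dual Cauchy type.

\section{Comparison with previous results}\label{sec4}

\subsection{The two-body computation}

Theorem~\ref{thm}, apart from its two exceptions, is due to Atai, Halln\"as and
Langmann \cite{AHL}. So is the plan of reducing it to Lemma~\ref{lem1} at shifted
arguments, which extends a method of Komori, Noumi and Shiraishi
\cite[Section 3.2]{KNS}. We keep this plan. What we add is the representation
\eqref{mean} and the resulting Lemma~\ref{lem2}.

In \cite{AHL} the shifts $Z_J\pm X_J$ are unknown at the outset. The two signs and
the two orderings of a pair give four difference equations for $\phi$, and these are
worked out separately for each of the four types of pairs. This leaves three
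constraints on the shifts, which are solved by a cubic polynomial in $m$. In our
proof the types enter only through the table that transcribes the definitions and
the two-line check of \eqref{pair}. The two signs correspond to adding or subtracting
\eqref{sum}, the two orderings are related by symmetry, and the shifts come out of the
computation with nothing left to verify.

Some ingredients have precedents. For $\eps=0$, the equations \eqref{pair} are
essentially the pair of first-order equations solved in \cite{KNS}. The closed form
$(h+w)/4$ of the shift appears in Atai's work on the $BC$ case \cite{A}, where the
proof again goes through the four types of pairs. The split into \eqref{diff} and
\eqref{sum} is modelled on the familiar symmetrization of a reversible Markov chain.
There the geometric mean of the forward and backward rates gives the symmetric
operator, and their ratio gives the invariant measure, which here would be $\Phi^2$.

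Halln\"as, Langmann, Noumi and Rosengren \cite{HLNR1,HLNR2} proved kernel function
identities for deformed operators of all orders. They work with conjugated operators
like those in Lemma~\ref{lem3} and start from identities of Kajihara and of
Kajihara and Noumi. Their results go beyond first order, but rest on deeper input than
is needed for \eqref{SI}.

\subsection{The sum of residues}

Lemma~\ref{lem1} and its proof are classical; see \cite[Section 20.53]{WW} for the
elliptic case. In \cite[Section 3.1]{KNS} the lemma is derived from a partial
fraction expansion of the same function $F$. In \cite[Appendix B]{AHL} the sum
$\sum_Jt_J$ is shown to be free of poles in each $Z_J$, and is then evaluated by
iterated limits or by quasi-periodicity. Necessity of \eqref{BC} is deduced there from
non-vanishing residues, a step that requires $N\geq2$ and non-zero factors $s(w_J)$.
This is the origin of the two exceptions in Theorem~\ref{thm}.

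\section{Final remarks}\label{sec5}

The proof shows where the set $\Lambda$ comes from. Since $D_h$ and $D_{h'}$ commute,
the equations \eqref{pair} can have a common solution only if
$D_hD_w\log s=D_{h'}D_{w'}\log s$; compare the compatibility condition in
\cite[Section 3.2]{KNS}. In the rational case,
\[
\exp(D_hD_w\log s)=\frac{4x^2-(h+w)^2}{4x^2-(h-w)^2},
\]
so the condition forces $h'+w'=\pm(h+w)$. This says that $m'=\pm m$ or
$m'=\pm1/(gm)$.

The converse part of the proof gives slightly more than was stated. In the
unbalanced elliptic case, outside the two trivial situations, $\Phi$ is not an
eigenfunction of $\cS^\pm_N$ for any eigenvalue.

It would be natural to look for an analogue of Lemma~\ref{lem2} for the $BC$ source
identities of \cite{A}, including their one-body factors. We have not pursued this.

\begin{thebibliography}{99}\small

\bibitem{A} F. Atai, Source identities and kernel functions for the deformed
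Koornwinder-van Diejen models, \emph{Comm. Math. Phys.} {\bf 377} (2020);
arXiv:1906.07807.

\bibitem{AHL} F. Atai, M. Halln\"as and E. Langmann, Source identities and kernel
functions for deformed (quantum) Ruijsenaars models, \emph{Lett. Math. Phys.}
{\bf 104} (2014), 811--835; arXiv:1311.4433. (We refer to the preprint of November 2013.)

\bibitem{HLNR1} M. Halln\"as, E. Langmann, M. Noumi and H. Rosengren, From Kajihara's
transformation formula to deformed Macdonald-Ruijsenaars and Noumi-Sano operators,
\emph{Selecta Math.} {\bf 28} (2022), 24; arXiv:2105.01936.

\bibitem{HLNR2} M. Halln\"as, E. Langmann, M. Noumi and H. Rosengren, Higher order
deformed elliptic Ruijsenaars operators, \emph{Comm. Math. Phys.} {\bf 392} (2022);
arXiv:2105.02536.

\bibitem{KNS} Y. Komori, M. Noumi and J. Shiraishi, Kernel functions for difference
operators of Ruijsenaars type and their applications, \emph{SIGMA} {\bf 5} (2009),
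054; arXiv:0812.0279.

\bibitem{L} E. Langmann, Source identity and kernel functions for elliptic
Calogero-Sutherland type systems, \emph{Lett. Math. Phys.} {\bf 94} (2010), 63--75;
arXiv:1003.0857.

\bibitem{R} S. N. M. Ruijsenaars, Complete integrability of relativistic
Calogero-Moser systems and elliptic function identities, \emph{Comm. Math. Phys.}
{\bf 110} (1987), 191--213.

\bibitem{RGamma} S. N. M. Ruijsenaars, First order analytic difference equations and
integrable quantum systems, \emph{J. Math. Phys.} {\bf 38} (1997), 1069--1146.

\bibitem{RK} S. N. M. Ruijsenaars, Zero-eigenvalue eigenfunctions for differences of
elliptic relativistic Calogero-Moser Hamiltonians, \emph{Theoret. Math. Phys.}
{\bf 146} (2006), 25--33.

\bibitem{Sen} D. Sen, A multispecies Calogero-Sutherland model,
\emph{Nuclear Phys. B} {\bf 479} (1996), 554--574.

\bibitem{SV} A. N. Sergeev and A. P. Veselov, Deformed Macdonald-Ruijsenaars
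operators and super Macdonald polynomials, \emph{Comm. Math. Phys.} {\bf 288} (2009),
653--675.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis},
4th ed., Cambridge University Press, 1927.

\end{thebibliography}
\end{document}
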